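\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\der{\partial}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\e{\varepsilon}
\def\G{\Gamma}
\newcommand{\edge}[1]{\;\overset{#1}{\longleftrightarrow}\;}

\begin{document}

\title{Identifiability of stochastic reaction networks\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $N_\k$ be a stochastic reaction network in which one rate constant $\k$ is unknown and only some of the species are observed. We prove that no algorithm decides whether the stationary distribution of the observed species determines $\k$. This is so for ergodic bimolecular mass-action networks with two unbounded species, in which the known rate constants are $1$, $2$ or $3$ and $N_1$ is detailed balanced. For the same networks, the following are undecidable: equality of two stationary marginals; perfect adaptation of a stationary mean; vanishing of the linear response at equilibrium; independence of two species. The set of copy numbers at which a stationary probability departs from its equilibrium value can be {\em any} recursively enumerable set. If Michaelis--Menten rates are allowed, then identifiability is undecidable even when the data are the whole {\em trajectory} of the observed species.

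$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Signed graphs and their networks.
\item An exact test for zero.
\item Undecidable properties of the stationary distribution.
\item Identifiability from trajectories.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $\N=\{0,1,2,\ldots\}$. A {\em reaction network} has finitely many species $S_1,\ldots,S_r$ and finitely many reactions $y\to y'$, where $y,y'\in\N^r$. It defines a continuous-time Markov chain on the copy numbers $z\in\N^r$, in which the reaction $y\to y'$ replaces $z$ by $z-y+y'$. Under {\em mass-action kinetics} this happens at the rate
$$k\prod_i z_i(z_i-1)\cdots(z_i-y_i+1),$$
where $k>0$ is the {\em rate constant} of the reaction. The network is {\em bimolecular} if each side of each reaction consists of at most two molecules.

{\bf The identifiability problem}. In an experiment only some species are seen, and the rate constants have to be inferred from them. Suppose that the initial state is given, and that all the constants except one, $\k$, are given rational numbers. The constant $\k$ is {\em identifiable} from some kind of data if distinct values of $\k>0$ give distinct laws for these data. Two kinds of data are in common use: the {\em stationary distribution} of the observed species, and the law of their {\em trajectory}.

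For models given by rational differential equations, identifiability can be decided by differential elimination \cite{LG, HOPY}. For the Markov chain, the master equation is an infinite system, and with bimolecular reactions the moment equations do not close in general. Exact results are known when the whole state is observed \cite{EEK}. The methods for partial observation work with moment equations or with diffusion approximations \cite{Br, GDV}. To our knowledge, it has been open whether an exact test exists for the chain itself. We show that there is none.

{\bf Stationary observations}. To each counter machine $M$ with $d$ counters we attach a bimolecular mass-action network $N_\k(M)$. It consists of one molecule with finitely many forms (a `gene') and $d$ species $X_1,\ldots,X_d$ of unbounded copy number. Every reaction is reversible. Apart from the pair that contains $\k$, a reaction and its reverse have the same constant, which is $1$, $2$ or $3$. The chain is irreducible and positive recurrent, and $N_1(M)$ is detailed balanced. Let $p(\k)$ be the stationary probability of one particular form $G_h^+$ of the gene.

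\begin{itemize}
\item (Theorem \ref{main}) {\em If $M$ halts on some input then $p$ is strictly increasing. Otherwise, $p$ is constant.}
\item (Theorem \ref{undec}) {\em Already for $d=2$, it is undecidable whether $\k$ is identifiable from the stationary distribution of $G_h^+$; whether the stationary mean of $G_h^+$ is independent of $\k$; whether $p(1)=p(2)$; whether $p'(1)=0$; and whether $G_h^+$ and $X_1$ are independent for $\k=2$.}
\item (Corollary \ref{gap}) {\em The number $p(2)-p(1)$ can be computed to any precision, but its nonzero values have no computable positive lower bound in terms of the size of the network.}
\item (Corollary \ref{re}) {\em For each recursively enumerable set $A\subseteq\N$, there is a network $N_\k(M)$ in which the stationary probability of the event $\{G_h^+=1,\ X_1=j\}$ depends on $\k$ precisely for $j\in A$.}
\end{itemize}

Independence of a stationary mean from a parameter is known as {\em perfect adaptation}. Its strongest form, in which robustness to almost all the constants is required, has an algebraic characterization \cite{GK}. By the second item, adaptation to a single constant has no effective characterization.

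{\bf Trajectories}. In Section \ref{traj} the network is changed to a network $N_\k'(M)$. All its rates are of mass-action type, except for some which have the saturating forms $1+\frac{n}{1+n}$ and $2+\frac{1}{1+n}$, where $n$ is a copy number.

\begin{itemize}
\item (Theorem \ref{timed}, Corollary \ref{timedundec}) {\em Already for $d=2$, it is undecidable whether $\k$ is identifiable from the law of the trajectory of two species of $N'_\k(M)$.}
\end{itemize}

So the algorithms for rational differential equations have no counterpart for Markov chains with rational rates.

{\bf Earlier work}. Stationary distributions are known explicitly for monomolecular networks \cite{JH} and for complex balanced ones \cite{ACK}. Our networks differ from detailed balanced ones in a single rate constant.

The closest undecidability results are the following two. Soloveichik, Cook, Winfree and Bruck \cite{SCWB} simulate counter machines by mass-action networks with an arbitrarily small positive probability of error. This makes it undecidable whether a state is reached with high or with low probability. It does not settle identifiability, since erroneous runs have positive probability and let a parameter act on the output even when the machine does not halt. Gamarnik \cite{Gam} proves that exact stationary probabilities of random walks in an orthant cannot be computed. His walks may change their jump law arbitrarily on the faces of the orthant, so a test for zero is part of the model. Mass-action kinetics has no such test: adding molecules never disables a reaction.

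{\bf An exact test for zero}. We let erroneous runs happen, and make their effect on the observed species cancel exactly. The gene carries a hidden sign. A claim that a counter is zero can be passed along two routes, and if the claim is false then the two routes contribute opposite amounts to the mean sign.

Three ingredients are borrowed. Answering a false claim of zero by exchanging two copies of a system is the idea of Jan\v{c}ar's proof that bisimilarity of Petri nets is undecidable \cite{Jan}. Hiding signed weights in a stochastic matrix goes back to Turakainen \cite{Tur}. Finally, mass-action rates are polynomial differential operators in the sense of Doi \cite{Doi}, and the projection onto a zero count is not such an operator. It becomes available once $H=\der x$ is inverted, as $1-xH^{-1}\der$. We take this formula from Bavula \cite[Lemma 2.2]{Bav}. In our networks, $H^{-1}$ is the mean holding time in a suitable state, up to a constant factor.

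{\bf What is not proved}. The cancellation relies on exact relations among the known constants. Nothing is claimed for networks in which all the constants are unknown and independent, or for networks with one unbounded species. The proof for trajectories needs the saturating rates, and it leaves the following question open.

{\em Question. Is identifiability from trajectories decidable for pure mass-action networks?}

\section{Signed graphs and their networks}\label{graphs}

In this section, a reaction network is attached to a finite graph with signed edges. Its stationary distribution is reduced to a linear system for the mean sign (Lemma \ref{odd}).

{\bf Signed graphs}. Fix $d\geq1$. Let $e_1,\ldots,e_d$ be the standard basis of $\N^d$ and let $Y:=\{0,e_1,\ldots,e_d\}$. In a reaction, $e_i$ stands for one molecule of $X_i$. For $n\in\N^d$, put $n^{[0]}:=1$, $n^{[e_i]}:=n_i$ and $n!:=n_1!\cdots n_d!$.

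{\it Definition}. A {\em signed graph} $\G$ consists of a finite set $Q$ of vertices, a distinguished vertex $a$, and a finite set of edges
$$(p,y)\edge{\s}(q,y').$$
The two {\em ends} of an edge are distinct elements of $Q\times Y$, and its {\em sign} $\s$ is $-1$, $0$ or $1$.

The network $N_\k(\G)$ has the species $X_1,\ldots,X_d$ and $G_q^\e$, where $q\in Q$ and $\e=\pm1$. For each edge and all $\e,\eta=\pm1$, it has the two reactions
\begin{equation}\label{react}
G_p^\e+y\;\rightleftharpoons\;G_q^\eta+y',\quad\text{both with the constant } 2+\s\e\eta .
\end{equation}
It has two more reactions, called the {\em flips}:
\begin{equation}\label{flip}
G_a^-\to G_a^+\ \text{ with the constant }\k,\qquad G_a^+\to G_a^-\ \text{ with the constant }1 .
\end{equation}
The network is bimolecular and it conserves the number of $G$-molecules. We always take this number to be $1$. A state is then a pair $(z,\e)$, where $z=(q,n)\in Q\times\N^d$. We say that $z$ lies {\em over} the vertex $q$. Let $\chi(z):=1$ if $z$ lies over $a$, and $\chi(z):=0$ otherwise.

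{\bf Moves}. Let $z=(p,n)$. An end $(p,y)$ of an edge, with $n^{[y]}>0$, gives a {\em move} from $z$ to $z'=(q,n-y+y')$, where $(q,y')$ is the other end. The {\em weight} of the move is $w:=n^{[y]}$, and its sign is that of the edge. Along this move the chain jumps from $(z,\e)$ to $(z',\eta)$ at the rate
\begin{equation}\label{rate}
w\,(2+\s\e\eta).
\end{equation}
Put
$$\l(z):=4\sum_{z\to z'}w,\qquad \mu(q,n):=\frac{e^{-d}}{|Q|\;n!},$$
where $\sum_{z\to z'}$ always denotes a sum over the moves from $z$. Then $\mu$ is a probability distribution on $Q\times\N^d$. The move from $z$ to $z'$ has a reverse move, of weight $w'$ say, and
\begin{equation}\label{db}
\mu(z)\,w=\frac{e^{-d}}{|Q|\;(n-y)!}=\mu(z')\,w' .
\end{equation}
We call $\G$ {\em connected} if any two elements of $Q\times\N^d$ are joined by a sequence of moves.

\begin{lemma}\label{erg}
Let $\G$ be connected and $\k>0$. Then
\begin{enumerate}
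\item The component $z$ of the state is a Markov chain that makes each move at the rate $4w$. This chain does not depend on $\k$. It is irreducible, non-explosive and positive recurrent, with stationary distribution $\mu$.
\item The chain of $N_\k(\G)$ is irreducible, non-explosive and positive recurrent. Its stationary distribution has the form
$$\pi_\k(z,\e)=\tfrac12\,\mu(z)\,\bigl(1+\e f_\k(z)\bigr),\qquad |f_\k(z)|<1 .$$
\item For $\k=1$ the chain satisfies detailed balance, and $f_1=0$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The sum of (\ref{rate}) over $\eta$ is $4w$, whatever $\e$ is, and the flips do not change $z$. So $z$ is a Markov chain with the stated rates. It is irreducible since $\G$ is connected.

By (\ref{db}), the measure $\mu\l$ is invariant for its jump chain. This measure is finite, because $\l(q,n)$ is an affine function of $n$. Hence the jump chain is positive recurrent, and there is no explosion. The invariant probability distribution $\mu$ then makes the chain positive recurrent, see \cite[Sections 2.7 and 3.5]{Nor}.

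2. All four rates (\ref{rate}) of a move are positive, which gives irreducibility. Between two moves only flips occur, and their rates are bounded, so there is no explosion. By statement 1, the two-point set $\{z\}\times\{\pm1\}$ has finite mean return time for each $z$. So the chain is positive recurrent. Its stationary distribution is positive everywhere and projects to $\mu$, hence it has the stated form.

3. By (\ref{rate}) and (\ref{db}), the distribution $\frac12\mu$ satisfies detailed balance along every move. For $\k=1$ it does so for the flips too. $\Box$

The number $f_\k(z)$ is the conditional mean of the sign, given $z$. Put
$$\ell_\k(z):=\l(z)+(\k+1)\chi(z).$$

\begin{lemma}\label{odd}
Let $\G$ be connected. Then the function $f=f_\k$ satisfies
\begin{equation}\label{sys}
\ell_\k(z)f(z)=(\k-1)\chi(z)+2\sum_{z\to z'}\s w\,f(z') .
\end{equation}
\end{lemma}

{\it Proof}. Consider the balance equation at the state $(z,\e)$. The flow out of this state along the moves is $\frac12\mu(z)\l(z)(1+\e f(z))$. By (\ref{db}), the flow into it along the moves is
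$$\sum_{z\to z'}\sum_\eta \tfrac12\mu(z')\bigl(1+\eta f(z')\bigr)w'(2+\s\e\eta)
=\tfrac12\mu(z)\Bigl(\l(z)+2\e\sum_{z\to z'}\s w f(z')\Bigr).$$
The net flow into it through the flips is
$$\e\chi(z)\bigl(\k\,\pi_\k(z,-)-\pi_\k(z,+)\bigr)=\tfrac12\mu(z)\,\e\,\chi(z)\bigl((\k-1)-(\k+1)f(z)\bigr).$$
Equate the first quantity with the sum of the other two, and divide by $\frac12\mu(z)\e$. $\Box$

We will use the following form of the geometric series.

\begin{lemma}\label{geo}
Let $P$ be a non-negative matrix, indexed by a countable set, with row sums at most $\frac12$. Let $b$ be a bounded function on this set. Then
\begin{enumerate}
\item The only bounded solution of $f=b+Pf$ is $f=\sum_{k\geq0}P^kb$.
\item If no path of positive entries of $P$ leads from $c$ to the support of $b$, then $f(c)=0$. If there is such a path and $b\geq0$, then $f(c)>0$. Paths of length zero are allowed.
\end{enumerate}
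\end{lemma}

{\it Proof}. The operator $P$ has norm at most $\frac12$ for the supremum norm, which gives statement 1. Statement 2 is read off from the series. $\Box$

\section{An exact test for zero}\label{test}

In this section, a signed graph is built for which the system (\ref{sys}) links two configurations of a counter machine only when one of them follows the other.

{\bf The projections $E_i$}. On functions $g:\N^d\to\R$, define the operators
$$(\der_ig)(n):=g(n+e_i),\qquad (x_ig)(n):=n_i\,g(n-e_i),$$
where the second value is $0$ if $n_i=0$. On the series $\sum_n g(n)x^n/n!$, they act as the partial derivative and as multiplication by the variable. The operator $H_i:=\der_ix_i$ is multiplication by $n_i+1$, and so it is invertible.

\begin{lemma}\label{proj}
{\rm (See \cite[Lemma 2.2]{Bav}.)} The operator $E_i:=1-x_iH_i^{-1}\der_i$ is multiplication by the indicator function of the set $\{n_i=0\}$.
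\end{lemma}

{\it Proof}. The value of $x_iH_i^{-1}\der_ig$ at $n$ is $0$ if $n_i=0$, and it is $n_i\cdot n_i^{-1}\cdot g(n)$ otherwise. $\Box$

{\bf Counter machines}. A {\em counter machine} $M$ with $d$ counters has a finite set of labels, including a start label $a$ and a halting label $h\neq a$. Each label $p\neq h$ carries an instruction of one of two kinds:
\begin{itemize}
\item {\em increment}: increase $n_i$ by $1$ and jump to $q$;
\item {\em test}: if $n_i=0$ then jump to $q$; otherwise decrease $n_i$ by $1$ and jump to $q'$.
\end{itemize}
A {\em configuration} is a pair $c=(p,n)$ of a label and a vector $n\in\N^d$. If $p\neq h$ then $c$ has a unique successor $c^+$. If the run from $(a,n)$ reaches $(h,m)$, we say that $M$ {\em halts on the input} $n$ with the {\em output} $m$.

We assume that no label jumps to $a$, that no label jumps to itself, and that no two labels jump to each other. This can be arranged without changing inputs and outputs. Replace each label other than $h$ by three copies, let each jump go to the next copy in cyclic order, and add a new start label with the instruction of a copy of the old one.

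{\bf The graph of a machine}. The vertices of $\G(M)$ are the labels of $M$, a vertex $o$, and two vertices $u_p$ and $v_p$ for each test label $p$. The distinguished vertex is the start label $a$. There are five groups of edges.

\begin{itemize}
\item[(E1)] For $i=1,\ldots,d$ and for each label $p$:
$$(o,0)\edge{0}(o,e_i),\qquad (o,0)\edge{0}(p,0).$$
\item[(E2)] For each increment label $p$:
$$(p,0)\edge{1}(q,e_i).$$
\item[(E3)] For each test label $p$:
$$(p,e_i)\edge{1}(q',0).$$
\item[(E4)] For each test label $p$, two routes from $p$ to $q$:
$$(p,0)\edge{1}(u_p,0)\edge{1}(q,0),\qquad (p,e_i)\edge{1}(v_p,0)\edge{-1}(q,e_i).$$
\item[(E5)] For each test label $p$:
$$(v_p,e_i)\edge{0}(o,0),\qquad (v_p,e_i)\edge{0}(o,e_i).$$
\end{itemize}
In (E2)--(E5), the symbols $i$, $q$ and $q'$ are those of the instruction at $p$.

By our assumptions on $M$, no two edges have the same pair of ends. So no reaction (\ref{react}) is listed twice. The graph is connected: from $u_p$ or $v_p$ there is a move to a label, from a label there is a move to $o$, and at $o$ the counts can be changed at will. Put $N_\k(M):=N_\k(\G(M))$.

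\begin{proposition}\label{elim}
There is a matrix $t(c,c')$, indexed by the configurations of $M$ and independent of $\k$, with the following properties.
\begin{enumerate}
\item For each configuration $c$,
\begin{equation}\label{red}
\ell_\k(c)f_\k(c)=(\k-1)\chi(c)+\sum_{c'}t(c,c')f_\k(c').
\end{equation}
\item The entries are non-negative rational numbers. Each row has finitely many nonzero entries, which can be computed from $M$, and $\sum_{c'}t(c,c')\leq\frac12\l(c)$.
\item For $c\neq c'$, $t(c,c')>0$ iff one of $c$ and $c'$ is the successor of the other.
\end{enumerate}
\end{proposition}

{\it Proof}. Fix $\k$, and write $F_q$ for the function $n\mapsto f_\k(q,n)$. We eliminate the vertices $u_p$ and $v_p$ from the system (\ref{sys}).

Let $p$ be a test label, $u=u_p$ and $v=v_p$. From $(u,n)$ there are two moves, both of weight $1$ and sign $1$, to $(p,n)$ and $(q,n)$. So $\l(u,n)=8$, and (\ref{sys}) gives
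$$F_u=\tfrac14(F_p+F_q).$$
From $(v,n)$ there are two moves of weight $1$, to $(p,n+e_i)$ with sign $1$ and to $(q,n+e_i)$ with sign $-1$. The edges (E5) add moves of sign $0$ and total weight $2n_i$. So $\l(v,n)=8(n_i+1)$, and (\ref{sys}) gives
$$F_v=\tfrac14H_i^{-1}\der_i(F_p-F_q).$$

By Lemma \ref{proj}, the two routes (E4) contribute the following term to the right-hand side of (\ref{sys}) over $p$:
\begin{equation}\label{atp}
2F_u+2x_iF_v=\tfrac12(F_p+F_q)+\tfrac12(1-E_i)(F_p-F_q)=(1-\tfrac12E_i)F_p+\tfrac12E_iF_q .
\end{equation}
Over $q$ they contribute
\begin{equation}\label{atq}
2F_u-2x_iF_v=\tfrac12(F_p+F_q)-\tfrac12(1-E_i)(F_p-F_q)=\tfrac12E_iF_p+(1-\tfrac12E_i)F_q .
\end{equation}
Hence they link $(p,n)$ and $(q,n)$, in both directions, exactly when $n_i=0$.

The remaining edges that meet a label are those of (E1)--(E3). The edges (E1) have sign $0$ and contribute nothing. A move along an edge (E2) or (E3) joins a configuration and its successor, in one direction or the other. It contributes $2w$ times the value of $f_\k$ at its target. Collecting all the contributions defines $t$ and proves statements 1 and 3.

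It remains to bound the row sums. A move along (E2) or (E3) adds $2w$ to the row sum and $4w$ to $\l(c)$. Each of the terms (\ref{atp}) and (\ref{atq}) adds $1$ to the row sum, and the corresponding move to $u$ adds $4$ to $\l(c)$. This proves statement 2. $\Box$

{\bf The observed probabilities}. Let
$$p(\k):=\sum_{m\in\N^d}\pi_\k\bigl((h,m),+\bigr)=\frac1{2|Q|}+\frac12\sum_{m\in\N^d}\mu(h,m)f_\k(h,m).$$
This is the stationary probability that $G_h^+$ is present, and also the stationary mean of its copy number.

\begin{theorem}\label{main}
Let $M$ be a counter machine and $m\in\N^d$. Then
\begin{enumerate}
\item If $m$ is not an output of $M$, then $f_\k(h,m)=0$ for all $\k>0$.
\item If $m$ is an output of $M$, then $f_\k(h,m)$ is a strictly increasing function of $\k$.
\item If $M$ halts on no input, then $p(\k)=\frac1{2|Q|}$ for all $\k$. Otherwise, $p$ is strictly increasing, $p(1)=\frac1{2|Q|}$ and $p'(1)>0$.
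\item Given $M$ and a rational $\k$, the number $p(\k)$ can be computed to any prescribed precision.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $P_\k(c,c'):=t(c,c')/\ell_\k(c)$. By Proposition \ref{elim}.(2), the row sums of $P_\k$ are at most $\frac12$. Because of (E1), $\ell_\k(c)\geq4$ for every configuration $c$. By (\ref{red}) and Lemma \ref{geo}.(1),
\begin{equation}\label{series}
f_\k=(\k-1)\sum_{k\geq0}P_\k^k\,\frac{\chi}{\ell_\k}
\end{equation}
on the set of configurations.

Let $C_m$ be the set of configurations whose run ends at $(h,m)$. As $M$ is deterministic, $C_m$ is closed under passing to a successor and to a predecessor. (This observation is due to Post \cite{Post}.) By Proposition \ref{elim}.(3), $C_m$ is therefore the set of configurations that can be reached from $(h,m)$ by paths of positive entries of $P_\k$. It contains a configuration over $a$ iff $m$ is an output of $M$.

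1. Here $C_m$ misses the support of $\chi$. Apply Lemma \ref{geo}.(2).

2. Let $\k'>\k$ and $g:=f_{\k'}-f_\k$. Subtracting the two equations (\ref{red}) gives
$$g=(\k'-\k)\,\frac{\chi\cdot(1-f_\k)}{\ell_{\k'}}+P_{\k'}\,g .$$
Since $|f_\k|<1$, the first summand is bounded and non-negative, and its support is that of $\chi$. By Lemma \ref{geo}.(2), $g(h,m)>0$.

3. All the claims except the last follow from statements 1 and 2 and from $f_1=0$. The series in (\ref{series}) has continuous terms and converges uniformly in $\k$ and in the configuration. Its sum is bounded by $\frac12$. At $\k=1$ and at the configuration $(h,m)$, the sum is positive if $m$ is an output and zero otherwise. By dominated convergence, $(p(\k)-p(1))/(\k-1)$ has a positive limit as $\k\to1$.

4. Each term of (\ref{series}) is a computable rational number at each configuration, and the $k$'th term is at most $2^{-k}$ in absolute value. The tails of $\mu$ are explicit. $\Box$

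\section{Undecidable properties of the stationary distribution}\label{cons}

In this section, the results on stationary observations stated in the Introduction are deduced from Theorem \ref{main}. We use two theorems of Minsky \cite{Min}. It is undecidable whether a machine with two counters halts on the input $(0,0)$. Every partial recursive function is computed by some counter machine.

\begin{theorem}\label{undec}
For the networks $N_\k(M)$ with $d=2$, each of the following properties is undecidable.
\begin{enumerate}
\item The constant $\k$ is identifiable from the stationary distribution of $G_h^+$.
\item The constant $\k$ is identifiable from the joint stationary distribution of $G_h^+$, $X_1$ and $X_2$.
\item The stationary mean of $G_h^+$ is independent of $\k$.
\item The species $G_h^+$ has the same stationary distribution in $N_1(M)$ and in $N_2(M)$.
\item The linear response $p'(1)$ is zero.
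\item The copy numbers of $G_h^+$ and $X_1$ are independent under $\pi_2$.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $M_0$ be a machine with two counters. Let $M$ test both counters, enter an infinite loop unless both are zero, and then run $M_0$. The machine $M$ has exactly one output if $M_0$ halts on $(0,0)$, and it has none otherwise. We show that properties 1 and 2 hold iff $M$ has an output, and that properties 3--6 hold iff it has none.

By Lemma \ref{erg}, the pair $X=(X_1,X_2)$ has the same Poisson distribution for every $\k$, and
\begin{equation}\label{cond}
\pi_\k\bigl(G_h^+=1\mid X=m\bigr)=\frac{1+f_\k(h,m)}{2|Q|}.
\end{equation}

Suppose that $M$ has no output. By Theorem \ref{main}.(1), the right-hand side of (\ref{cond}) depends neither on $\k$ nor on $m$. So properties 1 and 2 fail and properties 3--6 hold.

Suppose that $M$ has the output $m^*$. By Theorem \ref{main}.(3), properties 1 and 2 hold and properties 3--5 fail. By (\ref{cond}) and Theorem \ref{main}.(1,2), the probability $\pi_2(G_h^+=1\mid X_1=j)$ equals $\frac1{2|Q|}$ for $j\neq m_1^*$, and it is larger for $j=m_1^*$. So property 6 fails. $\Box$

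In these networks $p$ is either constant or strictly increasing. So the theorem holds equally for {\em local} identifiability, where $\k$ is only required to be determined in a neighbourhood of a given value.

\begin{corollary}\label{gap}
There is no computable function $\Delta:\N\to\Q_{>0}$ such that, for all machines $M$ with two counters, either $p(2)=p(1)$ or $p(2)-p(1)\geq\Delta(|Q|)$.
\end{corollary}

{\it Proof}. Suppose that $\Delta$ exists. By Theorem \ref{main}.(4), we could compute $p(2)-p(1)$ to within $\Delta(|Q|)/3$. This would decide property 4 of Theorem \ref{undec}. $\Box$

The next result shows that undecidability occurs inside one fixed network.

\begin{corollary}\label{re}
Let $A\subseteq\N$. Then
\begin{enumerate}
\item The set $A$ is recursively enumerable iff there is a machine $M$ such that
$$A=\Bigl\{\,j\in\N\ \Big|\ \pi_2(G_h^+=1,\ X_1=j)\neq\frac{e^{-1}}{2|Q|\,j!}\,\Bigr\}.$$
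In this case, the probability $\pi_\k(G_h^+=1,\ X_1=j)$ is strictly increasing in $\k$ for $j\in A$, and it is constant for $j\notin A$.
\item There is a machine $M$ for which the series $\sum_j\pi_2(G_h^+=1,\ X_1=j)\,x^j$ satisfies no nonzero linear differential equation with polynomial coefficients.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The number $\frac{e^{-1}}{2|Q|\,j!}$ is the value of the probability at $\k=1$. By Theorem \ref{main}.(1,2), the displayed set is the set of first coordinates of the outputs of $M$, and the claim about monotonicity holds. This set is recursively enumerable.

Conversely, let $A$ be recursively enumerable. There is a counter machine that halts exactly on the inputs $(j,0,\ldots,0)$ with $j\in A$, and that returns its input as its output.

2. Take $A=\{1,2,4,8,\ldots\}$. The series is the sum of $e^{x-1}/(2|Q|)$ and a series $S$ whose nonzero coefficients are exactly those with index in $A$. If the sum satisfied such an equation then so would $S$. The coefficients of $S$ would then satisfy a linear recurrence with polynomial coefficients. A sufficiently long and late block of zeros would force all later coefficients to vanish, which is a contradiction. $\Box$

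\section{Identifiability from trajectories}\label{traj}

In Section \ref{test}, the factor $H_i^{-1}$ came from the holding time over $v_p$. The two routes therefore take different times, and a trajectory may detect this. In this section, the factor $H_i^{-1}$ is put into a reaction rate, and the two holding times are made equal in law.

{\bf The network $N'_\k(M)$}. Delete the edges (E5) from $\G(M)$. The graph stays connected. Keep the species and the flips (\ref{flip}). Along each move, let the chain jump at the rate (\ref{rate}), where the sign $\s$ of the move is now defined as follows.
\begin{itemize}
\item Moves along (E1) have $\s=0$. So do the moves that pass an edge of (E2)--(E4) from right to left.
\item The move from $(v_p,n)$ to $(q,n+e_i)$ has $\s=-\frac1{1+n_i}$.
\item The other moves that pass an edge of (E2)--(E4) from left to right have $\s=1$.
\end{itemize}
So the reaction $G_{v_p}^\e\to G_q^\eta+X_i$ has the rate
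$$1+\frac{n_i}{1+n_i}\ \text{ if }\e=\eta,\qquad 2+\frac1{1+n_i}\ \text{ if }\e\neq\eta .$$
These are Michaelis--Menten activation and repression with a basal rate. All the other reactions have mass-action rates.

The rates (\ref{rate}) are still positive and still sum to $4w$ over $\eta$. Hence Lemma \ref{erg}.(1,2) hold for $N'_\k(M)$, with the same proof. Now $\l=8$ over both $u_p$ and $v_p$.

The chain is started at the state $((o,0),+)$. Let $O_t$ be the pair of copy numbers of $G_h^+$ and $G_h^-$ at the time $t$.

\begin{theorem}\label{timed}
Let $M$ be a counter machine. Then
\begin{enumerate}
\item If $M$ halts on no input, then the law of $(O_t)_{t\geq0}$ is the same for all $\k>0$.
\item If $M$ halts on some input, then distinct values of $\k$ give distinct laws of $(O_t)_{t\geq0}$.
\end{enumerate}
\end{theorem}

{\it Proof}. Write $z_t=(q_t,n_t)$ and $\e_t$ for the state at the time $t$. Let $\tau$ be the first time at which $z_t$ lies over $h$. By Lemma \ref{erg}.(1), $\tau$ has finite mean from every initial state. Fix $s\geq0$ and a function $\psi:\N^d\to[0,1]$. Define bounded functions $g_0$ and $g_1$ by
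$$\E_{(z,\e)}\bigl[e^{-s\tau}\,\e_\tau\,\psi(n_\tau)\bigr]=g_0(z)+\e\,g_1(z).$$
Over $h$ we have $g_0=0$ and $g_1=\psi$.

Let $z$ not lie over $h$, and condition on the first jump. A move contributes $w\bigl(4g_0(z')+2\s\e g_1(z')\bigr)$. The flips contribute $\chi(z)\bigl((\k-1)-\e(\k+1)\bigr)g_1(z)$. Separating the parts that are odd and even in $\e$, we get
\begin{eqnarray}
\bigl(s+\ell_\k(z)\bigr)\,g_1(z)&=&2\sum_{z\to z'}\s w\,g_1(z'),\label{g1}\\
\bigl(s+\l(z)\bigr)\,g_0(z)&=&(\k-1)\chi(z)\,g_1(z)+4\sum_{z\to z'}w\,g_0(z').\label{g0}
\end{eqnarray}

{\em The function $g_1$}. Write $F_q$ for the function $n\mapsto g_1(q,n)$. All the moves from $o$ have sign $0$, so $F_o=0$. For a test label $p$, the equation (\ref{g1}) gives
$$F_{u_p}=\frac2{s+8}\,F_q,\qquad F_{v_p}=-\frac2{s+8}\,H_i^{-1}\der_iF_q .$$
Hence the right-hand side of (\ref{g1}) over $p$ is
$$2x_iF_{q'}+2F_{u_p}+2x_iF_{v_p}=2x_iF_{q'}+\frac4{s+8}\,E_iF_q .$$
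Over an increment label it is $2\der_iF_q$.

By Lemma \ref{proj}, for each configuration $c$ that does not lie over $h$,
\begin{equation}\label{step}
g_1(c)=\theta(c)\,g_1(c^+),\qquad 0<\theta(c)\leq\tfrac12 .
\end{equation}
Here $\theta(c)$ is the quotient of a positive number independent of $\k$ by $s+\ell_\k(c)$. Since $g_1$ is bounded, it follows that $g_1(a,n)=0$ whenever $M$ does not halt on the input $n$.

{\em The function $g_0$}. For the chain $z_t$, let
$$U_s(z,n):=\E_z\int_0^\tau e^{-st}\,{\bf 1}\bigl[z_t=(a,n)\bigr]\,dt .$$
This does not depend on $\k$, and $\sum_nU_s(z,n)\leq\E_z\tau<\infty$. Iterate (\ref{g0}) along the jump chain of $z_t$. The remainder tends to $0$, because $g_0$ is bounded, it vanishes over $h$, and the jump chain reaches $h$ almost surely. Therefore,
\begin{equation}\label{pot}
g_0(z)=(\k-1)\sum_{n\in\N^d}U_s(z,n)\,g_1(a,n).
\end{equation}

1. Suppose that $M$ halts on no input. Then $g_1$ vanishes over $a$, and $g_0=0$ by (\ref{pot}). Start the chain either over $o$, or at any $z$ not over $h$ with a uniformly random sign. In both cases,
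$$\E\bigl[e^{-s\tau}\e_\tau\psi(n_\tau)\bigr]=0\quad\text{for all $s$ and $\psi$.}$$
By the uniqueness theorem for Laplace transforms, $\e_\tau$ is uniform and independent of $(\tau,n_\tau)$. The law of $(\tau,n_\tau)$ is determined by the chain $z_t$. So the law of the triple $(\tau,n_\tau,\e_\tau)$ does not depend on $\k$.

The label $h$ carries no instruction, so all the moves from $h$ have sign $0$. Thus the holding time over $h$ and the next value of $z_t$ have a law that depends only on $n_\tau$. The next sign is uniform and independent of these and of the past. We are then again in the situation of the previous paragraph.

By the strong Markov property and induction, the joint law of the successive entrance times, exit times and signs over $h$ does not depend on $\k$. These data determine the trajectory $(O_t)$.

2. Take $s=0$ and $\psi=1$. No label jumps to $a$. So in a run from $(a,n)$, only the first factor $\theta$ in (\ref{step}) depends on $\k$. Hence, if $M$ halts on the input $n$, then
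$$g_1(a,n)=\frac{r(n)}{\l(a,n)+\k+1},$$
where $r(n)>0$ does not depend on $\k$. By (\ref{pot}) and $F_o=0$,
$$\E[\e_\tau]=\sum_n U_0\bigl((o,0),n\bigr)\,r(n)\,\frac{\k-1}{\l(a,n)+\k+1},$$
where the sum is over the inputs on which $M$ halts. The state $(a,n)$ can be reached from $(o,0)$ along the edges (E1) without visiting $h$, so $U_0((o,0),n)>0$. The sum is not empty, and each of its terms is strictly increasing in $\k$.

Finally, $\e_\tau$ can be read off from the trajectory $(O_t)$. So the law of this trajectory determines $\k$. $\Box$

\begin{corollary}\label{timedundec}
For the networks $N'_\k(M)$ with $d=2$, the following properties are undecidable.
\begin{enumerate}
\item The constant $\k$ is identifiable from the law of the trajectory of $G_h^+$ and $G_h^-$.
\item The trajectory of $G_h^+$ and $G_h^-$ has the same law in $N'_1(M)$ and in $N'_2(M)$.
\end{enumerate}
\end{corollary}

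{\it Proof}. Apply Theorem \ref{timed} to the machine $M$ from the proof of Theorem \ref{undec}. $\Box$

\end{document}
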